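\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hscale=0.78,vscale=0.8]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label={\alph*)}}
\newtheorem{inttheorem}{Theorem}
\renewcommand{\theinttheorem}{\Alph{inttheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cV}{\mathcal V}
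\newcommand{\cG}{\mathcal G}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}

\title{The Lie--Palais theorem for arbitrary Lie groups and applications to
transitive pairs and prequantisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Palais' integrability theorem to all Lie groups modelled on locally
convex spaces. An infinitesimal action of a 1-connected Lie group on a Banach
manifold integrates as soon as the elements acting by complete vector fields
generate a dense subalgebra. The group need not be regular, and it need not have
an exponential function. We then give an integration theory for infinitesimal
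transitive pairs, as asked for by Schmeding and Wockel, and determine which
closed subalgebras of finite codimension belong to homogeneous spaces. Finally,
we show that a transitive Lie algebroid over a compact 1-connected manifold is
integrable if and only if its sections act faithfully by complete vector fields
on some finite-dimensional manifold.
\end{abstract}

\tableofcontents

\section*{Introduction}

Schmeding and Wockel \cite{SW15} construct locally trivial Lie groupoids from
actions of infinite-dimensional Lie groups. Their input, a transitive pair,
consists of a global action and a Lie subgroup of a stabiliser. What one usually
has at hand is a Lie algebra of vector fields and a subalgebra, and the problems
closing Sections 4 and 5 of \cite{SW15} ask how to integrate such data. Behind
this lies a basic question about transformation groups: when does an action of
the Lie algebra come from an action of the group?

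We first treat this question for arbitrary Lie groups. We then turn to the
integration of subalgebras. In the last step we apply the first result to groups
of bisections and compare the integrability of a Lie algebroid with that of its
Lie algebra of sections.\medskip

Let $K$ be a 1-connected Lie group modelled on a locally convex space, with Lie
algebra $\fk$. An \emph{infinitesimal action} on a manifold $N$ is an
antihomomorphism $\zeta\colon\fk\to\cV(N)$ for which $(X,x)\mapsto\zeta(X)(x)$
is smooth. For finite-dimensional $K$ and $N$, Palais \cite{Pal57} proved that
$\zeta$ integrates if $\fk$ is generated by elements acting by complete vector
fields. Two extensions to infinite-dimensional $K$ are known. If $N$ is compact,
then $\Diff(N)$ is a regular Lie group, and Milnor's version of Lie's second
theorem \cite{Mil84} applies. For non-compact $N$ there is the theorem of
Abouqateb and Neeb \cite{AN08} (see also \cite[Section IX.1]{Nee06}). It assumes
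that $\fk$ is locally exponential and that all $\zeta(X)$ are complete. The first
assumption excludes diffeomorphism groups and the bisection groups of transitive
Lie groupoids. Our main result puts no condition on the group.

\begin{inttheorem}\label{A}
Let $K$ be a 1-connected Lie group and $\zeta$ an infinitesimal action of $\fk$
on a Banach manifold $N$. Suppose that
$\{X\in\fk\mid\zeta(X)\text{ is complete}\}$ generates a dense subalgebra of
$\fk$. Then $\zeta$ is the derived action of a unique smooth action of $K$ on
$N$.
\end{inttheorem}

If $K$ has an exponential function, the hypothesis is also necessary. Theorem
\ref{A} does not contain the theorem of \cite{AN08}, which constructs the group
as well and allows $N$ to be locally convex. On the other hand, it covers groups
that are not regular or have no exponential function. Such groups exist even with
complete model spaces \cite{HS26}.

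The classical proof builds the action from one-parameter groups, and this is not
possible here. The flow of $\zeta(X)$ need not correspond to any curve in $K$.
Even if it does, products of one-parameter groups need not provide coordinates on
$K$. We therefore make all approximations on the manifold. The key observation is
that an equivariant local map between two infinitesimal actions remains
equivariant when it is transported by the flow of an \emph{arbitrary} curve in
$\fk$. The elements of $\fk$ along which such maps can always be continued then
form a closed subalgebra. Comparing $\zeta$ with its own twist by an inner
automorphism rules out blow-up. The continuation of local maps is modelled on
Ehresmann's developing map, and the approximations are the usual product and
commutator formulas of control theory.

An \emph{infinitesimal transitive pair} consists of a transitive infinitesimal
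action of $\fk$ on a 1-connected finite-dimensional manifold $M$, integrable for
instance by Theorem \ref{A}, and a co-Banach ideal $\fh$ of an isotropy algebra
$\fk_m$. If $\fk_m/\fh$ is the Lie algebra of a 1-connected Banach--Lie group
$\wt\Lambda$, there is a period homomorphism $\pi_2(M)\to Z(\wt\Lambda)$.

\begin{inttheorem}\label{B}
An infinitesimal transitive pair comes from a $K$-homogeneous principal bundle
over $M$ if and only if $\fk_m/\fh$ is integrable and the group of periods is
discrete. If $K$ is regular and locally metrisable and $M$ is compact, this holds
if and only if the pair comes from a transitive pair in the sense of \cite{SW15}.
\end{inttheorem}

The obstruction is of the type found by Almeida and Molino \cite{AM85} and by
Mackenzie \cite{Mac05} for transitive Lie algebroids. It applies more widely than
the definition suggests. Closed subalgebras of finite codimension are known to
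integrate to immersed subgroups (see \cite{Eyn14}). The next result decides when
there is a quotient manifold.

\begin{inttheorem}\label{C}
Every closed subalgebra $\fh\subseteq\fk$ of finite codimension is part of an
infinitesimal transitive pair. It is an isotropy algebra of a finite-dimensional
homogeneous space of $K$ if and only if the periods of this pair are discrete.
This is always so in codimension at most $3$, and it can fail in codimension $4$.
\end{inttheorem}

For finite-dimensional $K$, Mostow \cite{Mos50} showed that there is no
obstruction in codimension at most $4$. Thus his bound drops by exactly one.

If a Lie algebroid $A$ over a compact manifold is integrable, then its bisections
integrate $\Gamma(A)$, and \cite{SW14} asks for a converse. We prove one for
transformation groups. By a \emph{realisation} of $\Gamma(A)$ we mean a
homomorphism $\Gamma(A)\to\cV(N)$, smooth in both variables, with values in the
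complete vector fields of a finite-dimensional manifold $N$. No map from $N$ to
the base and no compatibility with the module structure is required.

\begin{inttheorem}\label{D}
A transitive Lie algebroid $A$ over a compact 1-connected manifold $M$ is
integrable if and only if $\Gamma(A)$ has a faithful realisation. A closed 2-form
$\omega$ on $M$ is prequantisable if and only if the constant functions act
non-trivially in some realisation of
$C^\infty(M)\oplus_{\overline\omega}\cV(M)$.
\end{inttheorem}

In fact we compute the common kernel of all realisations. Theorem \ref{D} makes
no claim about the existence of an abstract Lie group with Lie algebra
$\Gamma(A)$.

\section{Infinitesimal actions of locally convex Lie groups}

This section fixes notation and reduces integration to the existence of solutions
of certain differential equations. We use the differential calculus of
\cite{Nee06,GN26}. Manifolds are Hausdorff but need not be paracompact. The
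standard results that we use are stated in Appendix \ref{app}. Throughout, $K$ is
a 1-connected Lie group with Lie algebra $\fk$, and
$\delta\gamma=\gamma'\cdot\gamma^{-1}$ is the right logarithmic derivative of a
curve in $K$. Recall that
$\delta(\gamma_1\gamma_2)=\delta\gamma_1+\Ad(\gamma_1)\delta\gamma_2$. In charts,
the bracket of vector fields is $[V,W]=DW\cdot V-DV\cdot W$.

\begin{definition}
An \emph{infinitesimal action} on a Banach manifold $N$ is a linear map
$\zeta\colon\fk\to\cV(N)$ such that $(X,x)\mapsto\zeta(X)(x)$ is smooth and
$[\zeta(X),\zeta(Y)]=-\zeta([X,Y])$. Its isotropy algebra at $x$ is
$\fk_x=\{X\mid\zeta(X)(x)=0\}$. It \emph{integrates} to a smooth left action
$\theta\colon K\times N\to N$ if $\zeta(X)(x)=T_1\theta(\cdot,x)X$.

A \emph{control} is a piecewise smooth curve $\xi\colon[a,b]\to\fk$, with
finitely many jumps allowed. Its \emph{trajectories} are the continuous,
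piecewise smooth solutions of $x'(t)=\zeta(\xi(t))(x(t))$. We write
$\Phi^\xi_{t,s}$ for the evolution map $x(s)\mapsto x(t)$. It is a diffeomorphism
between open subsets of $N$.
\end{definition}

\begin{lemma}\label{flat}
Let $\gamma(s,t)\in K$ and $x(s,t)\in N$ depend smoothly on two real variables,
and put $\xi=\delta_t\gamma$ and $\eta=\delta_s\gamma$. Suppose that each
$x(s,\cdot)$ is a trajectory of $\xi(s,\cdot)$. Then, for fixed $s$, the vectors
$w=\partial_sx-\zeta(\eta)(x)$ satisfy
$w(t)=T\Phi^{\xi(s,\cdot)}_{t,t_0}\,w(t_0)$.
\end{lemma}

\begin{proof}
The Maurer--Cartan equation reads $\partial_t\eta-\partial_s\xi=[\xi,\eta]$. In a
chart we obtain
\[
\partial_tw=\zeta(\partial_s\xi-\partial_t\eta)+D\zeta(\xi)\,\partial_sx
-D\zeta(\eta)\,\zeta(\xi)
=D\zeta(\xi)\,w-\zeta([\xi,\eta])-[\zeta(\xi),\zeta(\eta)]=D\zeta(\xi)\,w .
\]
This is the variational equation along $x(s,\cdot)$.
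\end{proof}

\begin{corollary}\label{Ad}
For each continuous, piecewise smooth curve $\gamma$ in $K$ and each $X\in\fk$,
\[
T\Phi^{\delta\gamma}_{t,t_0}\circ\zeta(X)
=\zeta\big(\Ad(\gamma(t)\gamma(t_0)^{-1})X\big)\circ\Phi^{\delta\gamma}_{t,t_0}.
\]
\end{corollary}

\begin{proof}
We may assume that $\gamma$ is smooth. Choose a curve $c$ in $K$ with $c(0)=1$
and $c'(0)=X$. Apply Lemma \ref{flat} at $s=0$ to
$\gamma(t)\gamma(t_0)^{-1}c(s)$ and to a trajectory of $\delta\gamma$, regarded
as constant in $s$.
\end{proof}

\begin{proposition}\label{mono}
Suppose that $\Phi^{\delta\gamma}_{1,0}$ is defined on all of $N$ for every
smooth $\gamma\colon[0,1]\to K$ with $\gamma(0)=1$. Then $\zeta$ integrates to a
unique smooth action.
\end{proposition}

\begin{proof}
If $\theta$ integrates $\zeta$, then $t\mapsto\theta(\gamma(t),x)$ is a
trajectory of $\delta\gamma$. So we must define
$\theta(\gamma(1),x)=\Phi^{\delta\gamma}_{1,0}(x)$. Consider a smooth family
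$\gamma(s,\cdot)$ of paths starting at $1$, and the corresponding trajectories
starting at a fixed point. Lemma \ref{flat} gives
\begin{equation}\label{var}
\partial_sx(s,1)=\zeta(\delta_s\gamma(s,1))(x(s,1)).
\end{equation}
Any two smooth paths in $K$ with the same endpoints are smoothly homotopic
relative to the endpoints \cite{Woc09}. Hence $\theta$ is well defined.

By Corollary \ref{Ad}, the curve
$t\mapsto\Phi^{\delta\gamma_1}_{t,0}\Phi^{\delta\gamma_2}_{t,0}(x)$ is a
trajectory of $\delta(\gamma_1\gamma_2)$, so $\theta$ is an action. For $g$ near
$1$ we can use the straight path from $1$ to $g$ in a chart. Smooth dependence on
parameters shows that $\theta$ is smooth near $\{1\}\times N$. As each
$\theta(g,\cdot)$ is smooth, $\theta$ is smooth everywhere. It integrates $\zeta$
by \eqref{var}.
\end{proof}

If $K$ is not regular, a control need not be a logarithmic derivative. The
following weak substitute holds in every Lie group.

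\begin{lemma}\label{dense}
Every control $\xi$ is the uniform limit of a sequence $\delta\gamma_n$, where
the $\gamma_n$ are continuous, piecewise smooth curves in $K$.
\end{lemma}

\begin{proof}
It suffices to treat smooth $\xi$. Let $\kappa$ be a chart of $K$ with
$\kappa(1)=0$ and $T_1\kappa=\mathrm{id}_\fk$. By compactness,
$c_t(s)=\kappa^{-1}(s\xi(t))$ is defined for all $t$ if $|s|$ is small, and
$\delta c_t(s)\to\xi(t)$ uniformly in $t$ as $s\to0$. For a fine partition
$(t_i)$ put $\gamma(t_0)=1$ and $\gamma(t)=c_{t_i}(t-t_i)\gamma(t_i)$ on
$[t_i,t_{i+1}]$. Then $\delta\gamma(t)=\delta c_{t_i}(t-t_i)$, which tends to
$\xi(t)$ uniformly as the mesh tends to zero.
\end{proof}

We do not claim that the curves $\gamma_n$ converge in $K$, and this will not be
needed.

\section{Continuation of local morphisms}\label{cont}

In this section $\zeta'$ and $\zeta$ are infinitesimal actions of $\fk$ on Banach
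manifolds $N'$ and $N$, with evolution maps $\Psi^\xi$ and $\Phi^\xi$
respectively. We study when the existence of a trajectory in $N'$ forces the
existence of a trajectory in $N$.

\begin{definition}
A \emph{local morphism} is a smooth map $\psi$ from an open subset of $N'$ to $N$
such that $T\psi\circ\zeta'(X)=\zeta(X)\circ\psi$ for all $X\in\fk$.
\end{definition}

\begin{lemma}\label{transport}
Let $\psi$ be a local morphism and $\xi$ an arbitrary control. Then
$\Phi^\xi_{t,s}\circ\psi\circ\Psi^\xi_{s,t}$ is a local morphism on the open set
where it is defined.
\end{lemma}

\begin{proof}
Let $y$ be a point for which $\Psi^\xi_{t,s}(y)$ and $\Phi^\xi_{t,s}(\psi(y))$
are defined, and let $X\in\fk$. We have to show that
\begin{equation}\label{equiv}
T_{\psi(y)}\Phi^\xi_{t,s}\circ T_y\psi\circ(T_y\Psi^\xi_{t,s})^{-1}
\Big(\zeta'(X)\big(\Psi^\xi_{t,s}(y)\big)\Big)
=\zeta(X)\big(\Phi^\xi_{t,s}(\psi(y))\big).
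\end{equation}
For $\xi=\delta\gamma$ this follows from Corollary \ref{Ad}, because the two
automorphisms of $\fk$ that occur are inverse to each other. In general, choose
$\delta\gamma_n\to\xi$ by Lemma \ref{dense}. By Lemma \ref{bounds} b), both sides
of \eqref{equiv} are defined for $\delta\gamma_n$ if $n$ is large, and they
converge to the two sides for $\xi$.
\end{proof}

\begin{definition}
A control $\xi$ is \emph{liftable} if the following holds on every subinterval
$[s,t]$ of its domain. Whenever $y\colon[s,t]\to N'$ is a trajectory of $\xi$ and
$\psi$ is a local morphism defined at $y(s)$, the trajectory of $\xi$ in $N$ that
starts at $\psi(y(s))$ at time $s$ exists on $[s,t]$.

We denote by $\fl$ the set of all $X\in\fk$ such that all constant controls with
values in $\R X$ are liftable.
\end{definition}

Clearly $X\in\fl$ if $\zeta(X)$ is complete. By Lemma \ref{transport}, a
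concatenation of liftable controls is liftable. The next lemma shows that a
control is liftable if it can be imitated to first order by liftable ones. Its
hypothesis involves estimates in $N'$ only.

\begin{lemma}\label{euler}
Let $\xi\colon[a,b]\to\fk$ be smooth. Suppose that each point of $N'$ has a
neighbourhood $U$ inside a chart with the following property. For each
$\varepsilon>0$ there is $h_0>0$ such that, whenever $0<h<h_0$ and
$[t,t+h]\subseteq[a,b]$, there is a liftable control on $[t,t+h]$ whose
trajectories $z$ meeting $U$ exist on $[t,t+h]$, stay in the chart and satisfy
\begin{equation}\label{step}
\operatorname{diam}z([t,t+h])\le\varepsilon,\qquad
\big\|z(t+h)-z(t)-h\,\zeta'(\xi(t))(z(t+h))\big\|\le\varepsilon h .
\end{equation}
Then $\xi$ is liftable.
\end{lemma}

\begin{proof}
Suppose not. Then there are a trajectory $y\colon[s,T]\to N'$ and a local
morphism $\psi$ such that the maximal trajectory $x$ with $x(s)=\psi(y(s))$
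exists on $[s,T)$ but not at $T$. Take $U$ as in the hypothesis for the point
$y(T)$. By Lemma \ref{bounds} a), we may shrink $U$ to a ball of radius $2r$
around $y(T)$ on which all $\zeta'(\xi(t))$ have a common Lipschitz constant $L$.
Choose $t_0\in[s,T)$ such that $y([t_0,T])$ lies in the concentric ball of radius
$r$. By Lemma \ref{transport} there is a local morphism $\psi_0$ with
$\psi_0(y(t_0))=x(t_0)$, defined on a ball $V$ of radius $\rho\le r$ around
$y(t_0)$.

Put $C=2(1+T-t_0)e^{L(T-t_0)}$ and choose $\varepsilon$ with $C\varepsilon<\rho$.
Divide $[t_0,T]$ into intervals $[t_i,t_{i+1}]$ of equal length $h<h_0$. If $h$
is small, then $y$ itself satisfies \eqref{step} on each of them. Let $\eta$ be
the concatenation of the controls provided by the hypothesis. It is liftable.

Fix $\tau\in[t_j,t_{j+1}]$ and follow the trajectory $z$ of $\eta$ with
$z(\tau)=y(\tau)$ backwards in time. Put $e_i=\|z(t_i)-y(t_i)\|$. The first
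estimate in \eqref{step} gives $e_j\le2\varepsilon$. As long as $e_{i+1}<r$, we
have $z(t_{i+1})\in U$. Then $z$ extends to $t_i$, and the second estimate gives
\[
e_i\le(1+Lh)\,e_{i+1}+2\varepsilon h .
\]
By induction, $e_i\le C\varepsilon<\rho$ for all $i\le j$. Consequently
\[
w(\tau)=\Psi^\eta_{t_0,\tau}(y(\tau))
\]
is defined and lies in $V$ for all $\tau\in[t_0,T]$. Since $\eta$ is liftable,
\[
\tilde x(\tau)=\Phi^\eta_{\tau,t_0}\big(\psi_0(w(\tau))\big)
\]
is defined on $[t_0,T]$ as well. This curve is continuous and piecewise smooth.

Differentiating $y(\tau)=\Psi^\eta_{\tau,t_0}(w(\tau))$ yields
$T\Psi^\eta_{\tau,t_0}\,w'=\zeta'(\xi-\eta)(y)$. The map
$\psi_\tau=\Phi^\eta_{\tau,t_0}\circ\psi_0\circ\Psi^\eta_{t_0,\tau}$ is a local
morphism by Lemma \ref{transport}, and it sends $y(\tau)$ to $\tilde x(\tau)$.
Therefore
\[
\tilde x'=\zeta(\eta)(\tilde x)+T\psi_\tau\big(\zeta'(\xi-\eta)(y)\big)
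=\zeta(\xi)(\tilde x).
\]
As $\tilde x(t_0)=x(t_0)$, the curve $\tilde x$ extends $x$ to the time $T$. This
is a contradiction.
\end{proof}

\begin{proposition}\label{subalg}
The set $\fl$ is a closed subalgebra of $\fk$, and every smooth control with
values in $\fl$ is liftable.
\end{proposition}

\begin{proof}
We apply Lemma \ref{euler} three times. Around a given point of $N'$, take a ball
and a seminorm $p$ as in Lemma \ref{bounds} a), and let $U$ be the concentric
ball of half the radius. The bounds of that lemma make all error terms below
uniform in $t$ and in the trajectory. They also keep the trajectories in the
larger ball for small $h$.

First let $\xi$ be smooth with values in the closure of $\fl$, and let
$\varepsilon\le1$. On $[t,t+h]$ use a constant control $X\in\fl$ with
$p(X-\xi(t))\le\varepsilon/2$. Then $p(X)\le1+\max p\circ\xi$. The two quantities
in \eqref{step} are $O(h)$ and at most $\varepsilon h/2+O(h^2)$. Hence $\xi$ is
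liftable. Since $\fl$ is stable under scalar multiplication, this also shows that
$\fl$ is closed.

Next let $X,Y\in\fl$. Use the control with the values $2X$ and $2Y$ on the two
halves of $[t,t+h]$. For $\xi=X+Y$, the quantities in \eqref{step} are $O(h)$ and
$O(h^2)$.

Finally, use the values $4X/\sqrt h$, $4Y/\sqrt h$, $-4X/\sqrt h$, $-4Y/\sqrt h$
on the four quarters of $[t,t+h]$. Its trajectories follow $\zeta'(X)$,
$\zeta'(Y)$, $-\zeta'(X)$, $-\zeta'(Y)$ for the time $\sqrt h$ each. Their
diameter is $O(\sqrt h)$, and Taylor's formula gives
\[
z(t+h)-z(t)=h\,[\zeta'(X),\zeta'(Y)](z(t))+O(h^{3/2})
=h\,\zeta'([Y,X])(z(t+h))+O(h^{3/2}).
\]
Thus the constant controls $X+Y$ and $[Y,X]$ are liftable. After rescaling $X$
and $Y$, the same holds for their multiples.
\end{proof}

\section{Integrating infinitesimal actions to actions and bisections}

We now prove the main theorem. The auxiliary action $\zeta'$ will be a copy of
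$\zeta$ in which the starting point of a trajectory serves as its missing
endpoint.

\begin{proof}[Proof of Theorem \ref{A}]
We verify the hypothesis of Proposition \ref{mono}. Let
$\gamma\colon[0,1]\to K$ be smooth with $\gamma(0)=1$, and put
$\xi=\delta\gamma$. Suppose that a maximal trajectory $x$ of $\xi$ exists on
$[0,T)$ but not at $T$, where $0<T\le1$. Put $g=\gamma(T)$ and apply Section
\ref{cont} to
\[
N'=N,\qquad\zeta'(X)=\zeta(\Ad(g^{-1})X).
\]
The set $\fl$ contains every $X$ for which $\zeta(X)$ is complete. By Proposition
\ref{subalg}, $\fl=\fk$ and $\xi$ is liftable.

Let $y$ be the trajectory of $\xi$ for $\zeta'$ with $y(T)=x(0)$. It exists on
$[t_0,T]$ for some $t_0\in[0,T)$. The map
\[
\psi=\Phi^\xi_{t_0,0}\circ\Psi^\xi_{T,t_0}
\]
is defined near $y(t_0)$ and sends this point to $x(t_0)$. By Corollary \ref{Ad},
$\Psi^\xi_{T,t_0}$ relates $\zeta'(X)$ to
\[
\zeta'\big(\Ad(g\gamma(t_0)^{-1})X\big)=\zeta\big(\Ad(\gamma(t_0)^{-1})X\big),
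\]
and $\Phi^\xi_{t_0,0}$ relates this vector field to $\zeta(X)$. Hence $\psi$ is a
local morphism. Since $\xi$ is liftable, $x$ exists on $[t_0,T]$, a
contradiction.
\end{proof}

\begin{corollary}\label{iff}
Suppose that $K$ has an exponential function. For an infinitesimal action $\zeta$
on a Banach manifold, the following are equivalent.
\begin{enumerate}
\item $\zeta$ integrates to an action of $K$.
\item Every $\zeta(X)$ is complete.
\item The elements $X$ with $\zeta(X)$ complete generate a dense subalgebra.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\theta$ integrates $\zeta$, then $\theta(\exp(tX),\cdot)$ is the flow of
$\zeta(X)$. The remaining non-trivial implication is Theorem \ref{A}.
\end{proof}

\begin{example}
\begin{enumerate}
\item The fields $\cos(j\vartheta)\partial_\vartheta$ and
$\sin(j\vartheta)\partial_\vartheta$ with $j=1,2$ generate a dense subalgebra of
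$\cV(S^1)$. So an infinitesimal action of the universal cover of $\Diff(S^1)_0$
on a Banach manifold integrates if and only if these four elements act by
complete vector fields.
\item If a locally convex Lie algebra has an infinitesimal action that satisfies
c) but not b), then it is not the Lie algebra of any Lie group with an
exponential function. For the vector fields on an open manifold, where the
compactly supported ones are dense, this recovers a theorem of Omori
\cite{Omo81}.
\end{enumerate}
\end{example}

Theorem \ref{A} also gives Lie's second theorem with values in bisections. We
make no compactness assumption, and $\Bis(\cG)$ need not be a Lie group. When the
action on the base is already known to exist, compare \cite[Theorem 4.7]{Sha26}.

\begin{corollary}
Let $\cG=(G\rightrightarrows M)$ be a Banach--Lie groupoid with Lie algebroid
$A$. Let $\varphi\colon\fk\to\Gamma(A)$ be an antihomomorphism that is smooth as
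a map $\fk\times M\to A$. Suppose that the elements $X$ for which the anchor maps
$\varphi(X)$ to a complete vector field generate a dense subalgebra. Then
$\varphi$ is the derivative of a unique homomorphism $a\colon K\to\Bis(\cG)$ for
which $(k,x)\mapsto a(k)(x)$ is smooth.
\end{corollary}

\begin{proof}
The right-invariant extensions of the $\varphi(X)$ form an infinitesimal action
on $G$. Such an extension is complete if its projection to $M$ is. Indeed, let
$g(t)$ be an integral curve on $[0,T)$ whose target tends to $x$, and let $c$ be
the integral curve with $c(T)=1_x$. For $t_0$ close to $T$, the curve
$c(t)c(t_0)^{-1}g(t_0)$ extends $g$.

Theorem \ref{A} now provides an action $\theta$ on $G$. By uniqueness of
trajectories, it preserves the source fibres and commutes with right
translations. Such actions correspond to homomorphisms into $\Bis(\cG)$ via
$a(k)(x)=\theta(k,1_x)$.
\end{proof}

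\section{Infinitesimal transitive pairs and their periods}

We turn to the integration of subalgebras. By a \emph{homogeneous space} of $K$
we mean a connected finite-dimensional manifold with a smooth action whose orbit
maps are submersions. Such an action is transitive, since its orbits are open.

\begin{definition}
Let $M$ be a 1-connected finite-dimensional manifold and $m\in M$. An
\emph{infinitesimal transitive pair} $(\zeta,\fh)$ over $M$ consists of
\begin{enumerate}[label=(I\arabic*)]
\item an infinitesimal action $\zeta$ on $M$ with $\zeta(\fk)(x)=T_xM$ for all
$x$, which integrates to an action $\theta$;
\item an ideal $\fh$ of $\fk_m$ that is co-Banach, i.e., complemented with Banach
quotient $\fa=\fk_m/\fh$.
\end{enumerate}
\end{definition}

The action $\theta$ exists under the hypothesis of Theorem \ref{A}, and in
particular whenever $M$ is compact. It makes $M$ a homogeneous space, and
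$K\to M$ is a principal bundle for the stabiliser $K_m$. By the exact homotopy
sequence, $K_m$ is connected and $\pi_2(M)\to\pi_1(K_m)$ is surjective.

\begin{definition}
Suppose that $\fa$ is the Lie algebra of a 1-connected Banach--Lie group
$\wt\Lambda$. Let $\wt\chi\colon\wt{K_m}\to\wt\Lambda$ be the morphism on the
universal cover that integrates $\fk_m\to\fa$. The \emph{group of periods} $\Pi$
is the image of
\[
\pi_2(M)\longrightarrow\pi_1(K_m)\subseteq\wt{K_m}
\xrightarrow{\ \wt\chi\ }\wt\Lambda .
\]
\end{definition}

The morphism $\wt\chi$ is a submersion into a connected group, hence surjective.
It follows that $\Pi$ is central. The precise form of Theorem \ref{B} is the
following.

\begin{theorem}\label{pairs}
For an infinitesimal transitive pair, the following are equivalent.
\begin{enumerate}
\item There are a principal bundle $P\to M$ with Banach--Lie structure group
$\Lambda$, a smooth action of $K$ by bundle automorphisms covering $\theta$, and
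a point $p\in P_m$ such that $\fk\to T_pP$ is surjective with kernel $\fh$.
\item The Lie algebra $\fa$ is integrable and $\Pi$ is discrete.
\end{enumerate}
If $K$ is regular and locally metrisable and $M$ is compact, they are also
equivalent to:
\begin{enumerate}[start=3]
\item There is a transitive pair $(\theta,H)$ such that $H$ has Lie algebra
$\fh$. That is, $H$ is a regular, normal, co-Banach Lie subgroup of $K_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume a). The rule $k.p=p.\chi(k)$ defines a morphism
$\chi\colon K_m\to\Lambda$ whose derivative is surjective with kernel $\fh$. Thus
$\Lambda$ has Lie algebra $\fa$, and $\wt\chi$ is the lift of $\chi$ to the
universal covers. Hence $\Pi$ lies in the discrete kernel of
$\wt\Lambda\to\Lambda$. This proves b).

Assume b) and put $\Lambda=\wt\Lambda/\Pi$. Since $\Pi=\wt\chi(\pi_1(K_m))$, the
morphism $\wt\chi$ descends to a submersion $\chi\colon K_m\to\Lambda$. The
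associated bundle $P=K\times_\chi\Lambda$ with $p=[1,1]$ satisfies a). The
stabiliser $H=\ker\chi$ of $p$ is a closed, normal, co-Banach Lie subgroup of
$K_m$ with Lie algebra $\fh$. If $K$ is regular, then the evolution of a smooth
curve in $\fh$ fixes $p$, by uniqueness of trajectories. It therefore lies in
$H$, and $H$ is regular by \cite[Appendix B]{SW15}. This proves c).

Finally, c) implies a) with $P=K/H$ by \cite[Proposition 4.5]{SW15}.
\end{proof}

\begin{remark}
In the situation of c), the fibre at $\theta(k,m)$ of the Lie algebroid of the
gauge groupoid of $P$ is $T_{k.p}P=\fk/\Ad(k)\fh$. The derivative of the morphism
$a_{\theta,H}$ of \cite{SW15} from $K$ to the bisections sends $X$ to the section
$\theta(k,m)\mapsto X+\Ad(k)\fh$.
\end{remark}

To apply Theorem \ref{pairs} to an arbitrary subalgebra of finite codimension, we
show that its normaliser is never obstructed.

\begin{lemma}\label{normaliser}
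Let $\fh\subseteq\fk$ be a closed subalgebra of finite codimension, and let
$\fn=\{X\mid[X,\fh]\subseteq\fh\}$.
\begin{enumerate}
\item If $\gamma$ is a smooth curve in $K$ with $\gamma(0)=1$ and $\delta\gamma$
takes values in $\fn$, then $\Ad(\gamma(t))\fh=\fh$.
\item There is a 1-connected homogeneous space of $K$ with isotropy algebra
$\fn$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For $Y\in\fh$, the curve $Y(t)=\Ad(\gamma(t))Y$ satisfies
$Y'(t)=[\delta\gamma(t),Y(t)]$. Its class in the finite-dimensional space
$\fk/\fh$ thus solves a linear differential equation with initial value zero.
Hence $\Ad(\gamma(t))\fh\subseteq\fh$, and the codimensions agree.

b) Let $L=\{g\mid\Ad(g)\fh=\fh\}$, a closed subgroup, and let $n$ be the
codimension of $\fn$. The Frobenius theorem provides convex open
zero-neighbourhoods $U\subseteq\fn$ and $V\subseteq\R^n$ and a parametrisation
$\kappa\colon U\times V\to K$ with $\kappa(0,0)=1$, whose slices
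$\kappa(U\times\{v\})$ are integral manifolds of $g\mapsto g\cdot\fn$. Let $c$ be
a curve in a slice. Applying a) to $c(t)^{-1}c(0)$ shows that the slice lies in a
left coset of $L$.

Choose $Y_i\in\fh$ and continuous functionals $\lambda_i$ vanishing on $\fh$ such
that the $n$ functionals $X\mapsto\lambda_i([X,Y_i])$ form a basis of the
annihilator of $\fn$. The map
\[
F(u,v)=\big(\lambda_i(\Ad(\kappa(u,v))Y_i)\big)_{1\le i\le n}
\]
vanishes on $\kappa^{-1}(L)$, and in particular for $v=0$. Thus
$F(u,v)=B(u,v)v$ for a continuous matrix function $B$, and $B(0,0)$ is
invertible. After shrinking $U$ and $V$, we get $\kappa^{-1}(L)=U\times\{0\}$.

If $\kappa(u,v)$ and $\kappa(u',v')$ are close to $1$ and lie in the same left
coset, then $\kappa(u',v')=\kappa(u,v)\kappa(u'',0)$ with $u''$ small. The path
$\kappa(u,v)\kappa(tu'',0)$ stays in the chart and is tangent to the slices, so
$v=v'$. Hence $v$ is a chart of the Hausdorff space $K/L$ near the base point. In
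translates of this chart, the action of $K$ has the form
\[
(g,v)\mapsto\mathrm{pr}_V\,\kappa^{-1}\big(g_1gg_2\,\kappa(0,v)\,l\big)
\]
with fixed $g_1,g_2\in K$ and $l\in L$. So the chart changes and the action are
smooth, and $K/L$ is a homogeneous space with isotropy algebra $\fn$. Since $K$
is 1-connected, the action lifts to the universal cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{normaliser} b), $\fh$ is part of an infinitesimal transitive pair
with $\fk_m=\fn$. We prove the criterion for any pair $(\zeta,\fh)$ in which
$\fh$ has finite codimension. If $\Pi$ is discrete, then the bundle $P$
constructed in Theorem \ref{pairs} is the required homogeneous space.

Conversely, let $Q$ be a homogeneous space with isotropy algebra $\fh$ at $q$. We
may assume that $Q$ is 1-connected, so that $H=K_q$ is connected. Each element of
$H$ is the endpoint of a path from $1$ whose logarithmic derivative lies in
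$\fh$. Therefore $H$ fixes every point of $M$ or $Q$ whose isotropy algebra
contains $\fh$. In particular $H\subseteq K_m$. We obtain an equivariant
submersion $Q\to M$, whose fibre over $m$ is $F=K_m.q$.

By Lemma \ref{normaliser} a), the connected group $K_m$ preserves $\fh$. So all
points of $F$ have isotropy algebra $\fh$ and are fixed by $H$. Thus $H$ is
normal in $K_m$. As $K_m\to F$ is a surjective submersion, $F\cong K_m/H$ is a
Lie group with Lie algebra $\fa$. Then $\Pi$ lies in $\pi_1(F)\subseteq\wt\Lambda$
and is discrete.

The codimension of $\fh$ is $\dim M+\dim\fa$. Suppose that it is at most $3$. If
$\fa=0$ or $\dim M\le1$, then $\Pi$ is trivial. Otherwise $M$ is a surface and
$\wt\Lambda=\R$. Then $\pi_2(M)$ is cyclic, so $\Pi$ is discrete. The following
example completes the proof.
\end{proof}

\begin{example}
Let $M$ be $\R^3$ with two points removed. Let $P\to M$ be a principal
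$\mathbb T^2$-bundle whose connecting map $\pi_2(M)\to\Z^2$ is an isomorphism.
The compactly supported automorphisms of $P$ form a Lie group \cite{ACMM89}. Let
$K$ be the universal cover of its identity component. Fix $p\in P_m$ and a line
$\ell$ of irrational slope in the vertical space $\R^2\subseteq T_pP$. Then
\[
\fh=\{X\in\fk\mid X(p)\in\ell\}
\]
has codimension $4$, and it is an ideal of $\fk_m$ with $\fa=\R^2/\ell$. The
bundle $P$ is associated to $K\to M$ by the action $K_m\to\mathbb T^2$ on $P_m$.
Hence $\pi_1(K_m)\to\Z^2$ is surjective. So $\Pi$ is the image of $\Z^2$ in
$\R^2/\ell$, which is dense.
\end{example}

\section{Realising Lie algebras of sections by complete vector fields}

In this section $A$ is a transitive Lie algebroid of finite rank over a compact
1-connected manifold $M$. Let $\fg$ be its isotropy algebra at a point $m$, and
let $\wt G$ be the 1-connected Lie group of $\fg$. We use the following facts
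about the monodromy $\partial\colon\pi_2(M)\to Z(\wt G)$, see
\cite{CF03,Mac05,Mei20}.
\begin{itemize}
\item It is natural for morphisms of transitive Lie algebroids over $M$.
\item $A$ is integrable if and only if $\im\partial$ is discrete.
\item In that case $A$ is the Atiyah algebroid of a principal
$\wt G/\im\partial$-bundle whose connecting homomorphism is $\partial$. We fix
the sign of $\partial$ accordingly.
\end{itemize}
The identity component of $Z(\wt G)$ is a vector group, which we identify with
the centre $\fz$ of $\fg$. The centres of the isotropy algebras form a flat
bundle, whose parallel sections form the centre of $\Gamma(A)$. As $M$ is
1-connected, this identifies the centre of $\Gamma(A)$ with $\fz$.

\begin{definition}
We denote by $\fs\subseteq\fz$ the identity component of the closure of
$\im\partial$.
\end{definition}

This is a linear subspace, and $A$ is integrable if and only if $\fs=0$. Since
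$\fz$ is open in $Z(\wt G)$, the space $\fs$ is also the identity component of
the closure of $\fz\cap\im\partial$.

\begin{theorem}\label{kernel}
The kernel of every realisation of $\Gamma(A)$ contains $\fs$, and there is a
realisation with kernel $\fs$.
\end{theorem}

We first show that isotropy algebras are defined by finitely many jets. For
vector fields, statements of this kind go back to Masuda \cite{Mas76}. See
\cite{CM23} for groups of diffeomorphisms.

\begin{lemma}\label{jets}
Let $\dim M\ge1$, and let $\fh\subseteq\Gamma(A)$ be a closed subalgebra of
finite codimension $c$. Then there are $x_1,\dots,x_n\in M$ and $k\ge1$ such that
$\fh$ contains every section whose $k$-jets vanish at all $x_i$.
\end{lemma}

\begin{proof}
We claim that $\Gamma_c(A|_U)$ is a perfect Lie algebra for each coordinate
neighbourhood $U$. Given $s\in\Gamma_c(A|_U)$, choose $a\in\Gamma_c(A|_U)$ and a
function $g$ with $a.g=1$ near the support of $s$. Here sections act on functions
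through the anchor. With $f=s.g$, the Leibniz rule gives
\[
[a,gs]-[ga,s]=s+fa,\qquad[a,gfa]-[ga,fa]=2fa,
\]
and the claim follows.

The annihilator of $\fh$ is a finite-dimensional space of distributions. It
suffices to show that the union of their supports has at most $2c$ points.
Otherwise there are disjoint coordinate neighbourhoods $U_0,\dots,U_{2c}$ such
that each $\Gamma_c(A|_{U_i})$ has non-zero image $V_i$ in $\Gamma(A)/\fh$.
Choose disjoint sets $I$ and $J$ of at most $c$ indices each such that
\[
\sum_{i\in I}V_i=\sum_iV_i,\qquad\sum_{j\in J}V_j=\sum_{j\notin I}V_j .
\]
There is an index $l\notin I\cup J$. For $s,t\in\Gamma_c(A|_{U_l})$ we find $s'$
supported in $\bigcup_{i\in I}U_i$ and $t'$ supported in $\bigcup_{j\in J}U_j$
with $s-s',\,t-t'\in\fh$. Then $[s,t]=[s-s',t-t']\in\fh$. By the claim $V_l=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
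\textbf{A realisation with kernel $\fs$.} The sections in $\fs$ span a bundle of
ideals in $A$. The monodromy group of the quotient algebroid is the image of
$\im\partial$ in $\wt G/\fs$, which is discrete. So the quotient is the Atiyah
algebroid of a principal bundle $\overline P$. The invariant vector fields on
$\overline P$ give a realisation of $\Gamma(A)$ with kernel $C^\infty(M,\fs)$.

Each section $s$ also defines a linear vector field on $A^*$, which acts on
fibrewise linear functions by $[s,\cdot]$. These fields are complete because $M$
is compact. They give a realisation with kernel $\fz$. The diagonal realisation
on $\overline P\times A^*$ has kernel $\fs$.\medskip

\textbf{Reduction to a statement on periods.} Let $\rho$ be any realisation, on a
manifold $N$. If $\dim M\le2$, then $\fz\cap\im\partial$ is cyclic and $\fs=0$.
So let $d=\dim M\ge3$. Fix $\sigma\in\pi_2(M)$ with $z=\partial\sigma\in\fz$. We
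will show that the flow of $\rho(2z)$ at time one is the identity. This suffices.
Indeed, the commuting complete fields $\rho(\fz)$ define an action of the vector
group $\fz$. Its kernel is then a closed subgroup containing
$2(\fz\cap\im\partial)$, and hence $\fs$.\medskip

\textbf{Passing to a group.} We use an integrable lift in the manner of
Androulidakis and Antonini \cite{AA17}. The group $\pi_2(M)\cong H_2(M)$ is
finitely generated. Choose a principal $\mathbb T^r$-bundle whose connecting map
$b\colon\pi_2(M)\to\Z^r$ is the quotient by the torsion subgroup. Let $A'$ be the
fibre product over $TM$ of $A$ and the Atiyah algebroid of this bundle. The
monodromy of $A'$ is $(\partial,b)$. Its image is discrete, since $b$ has finite
kernel. So $A'$ is the Atiyah algebroid of a principal bundle $P$ with structure
group
\[
G'=(\wt G\times\R^r)/\im(\partial,b).
\]

Let $K$ be the universal cover of $\Aut(P)_0$. Its Lie algebra is $\Gamma(A')$
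with the negative bracket \cite{SW14}. The composition of
$\Gamma(A')\to\Gamma(A)$ with $\rho$ is thus an infinitesimal action by complete
vector fields. By Theorem \ref{A}, it integrates to an action of $K$ on $N$. Let
$v=2(z,b(\sigma))$, regarded as a central section of $A'$. We must show that
$\exp_K(v)$ fixes each $y\in N$.\medskip

\textbf{Comparison with a space of jets.} Apply Lemma \ref{jets} to the isotropy
algebra $\fk_y\subseteq\Gamma(A')$. We may take the points $x_i$ distinct and
$n\ge1$. Let $Q$ be the manifold of tuples $(q_1,\dots,q_n)$, where $q_i$ is the
$k$-jet at $x_i$ of a local bisection of the gauge groupoid of $P$ and the $n$
targets are distinct. The group $K$ acts smoothly on $Q$. The orbit maps are
submersions, because jets of sections at distinct points can be prescribed
freely. Let $q\in Q$ be the tuple of jets of the identity. Its isotropy algebra
$\fk_q$ consists of the sections with vanishing $k$-jets at all $x_i$. Hence
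$\fk_q\subseteq\fk_y$.

The element $\exp_K(tv)$ acts on $P$ by the central element $\exp(tv)$ of $G'$,
which is trivial for $t=1$. So $t\mapsto\exp_K(tv).q$, $0\le t\le1$, is a loop in
$Q$. We claim that it is null-homotopic.

Let $\Conf_n(M)\subseteq M^n$ be the space of tuples of distinct points, and let
$\Fr M$ be the frame bundle. Let $Q_1$ be the restriction of
$(P\times_M\Fr M)^n$ to $\Conf_n(M)$. Choosing a point of $P$ and a frame over
each $x_i$ gives a map $Q\to Q_1$. It is an iterated affine bundle, hence a
homotopy equivalence. The image of our loop lies in one fibre of
$Q_1\to\Conf_n(M)$, and in each of the $n$ factors it represents
\[
(v,0)\in\pi_1(G')\times\pi_1(\GL_d(\R)).
\]
Since $\pi_1(\GL_d(\R))=\Z/2$, this is the image of $2\sigma$ under the
connecting map of $P\times_M\Fr M$. The diagonals of $M^n$ have codimension
$d\ge3$. By general position, $(2\sigma,\dots,2\sigma)$ therefore comes from
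$\pi_2(\Conf_n(M))$. The exact homotopy sequence of $Q_1\to\Conf_n(M)$ now proves
the claim.

The orbit $K.q$ is a connected component of $Q$, and $K\to K.q$ is a principal
$K_q$-bundle. Lifting a null-homotopy shows that $\exp_K(v)$ lies in the identity
component of $K_q$. It is thus the endpoint of a smooth path from $1$ whose
logarithmic derivative lies in $\fk_q\subseteq\fk_y$. By uniqueness of
trajectories, it fixes $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The first assertion follows from Theorem \ref{kernel}, since $A$ is integrable if
and only if $\fs=0$. For $A=\R\oplus_\omega TM$ we have
$\Gamma(A)=C^\infty(M)\oplus_{\overline\omega}\cV(M)$. Here $\fz$ consists of the
constant functions, and $\im\partial$ is the group of periods of $\omega$. Hence
$\fs=0$ if $\omega$ is prequantisable, and $\fs=\fz$ otherwise.
\end{proof}

\begin{example}
Let $\omega=\eta_1+\lambda\eta_2$ on $S^2\times S^2$, where the $\eta_i$ are the
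standard area forms of the factors and $\lambda$ is irrational. By Theorem
\ref{D}, the constants act trivially in every realisation.

The same form shows that simple connectivity cannot be dropped. The free
involution $(x,y)\mapsto(-x,-y)$ reverses $\omega$. So the Lie algebroid descends
to the quotient, with isotropy bundle twisted by the sign representation. The
resulting algebroid is not integrable. However, its Lie algebra of sections has
trivial centre, and so it acts faithfully on the dual bundle.
\end{example}

\begin{problem}
\begin{enumerate}
\item The proof of Theorem \ref{A} uses local existence and Lipschitz estimates
for trajectories. Under which hypotheses does the theorem hold for actions on
Fr\'echet manifolds?
\item What is the common kernel of all realisations of $\Gamma(A)$ if $A$ is not
transitive?
\end{enumerate}
\end{problem}

\appendix
\section{Differential equations and submersions in the locally convex setting}
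\label{app}

The following known results are used in the text. None of them requires regularity
of $K$.

\begin{enumerate}
\item \emph{Dependence on parameters} (see \cite{GN26}). Let a time-dependent
vector field on a Banach manifold depend smoothly on a parameter in a locally
convex manifold. Then the maximal solutions are unique. Together they form a
smooth map on an open set of times, initial values and parameters.
\item \emph{Submersions} \cite[Theorems A and D]{Gl15}. A smooth map into a
Banach manifold whose tangent maps have continuous linear right inverses is
locally a projection. Its fibres are split submanifolds. In particular, an orbit
map with this property is a principal bundle over the orbit.
\item \emph{Lie's second theorem} \cite{Mil84,Nee06}. A continuous homomorphism
from the Lie algebra of a 1-connected Lie group to that of a regular Lie group
integrates uniquely. Banach--Lie groups are regular.
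\item \emph{The Frobenius theorem} (\cite{Hil00}, see also \cite{Eyn14}). An
involutive subbundle of finite codimension in the tangent bundle of a locally
convex manifold admits product charts whose slices are integral manifolds.
\end{enumerate}

We also need the following estimates.

\begin{lemma}\label{bounds}
Let $\zeta$ be an infinitesimal action on a Banach manifold $N$.
\begin{enumerate}
\item In any chart, each point is the centre of a ball $B$ for which there is a
continuous seminorm $p$ on $\fk$ with $\|D^j\zeta(X)(x)\|\le p(X)$ for all
$x\in B$, $X\in\fk$ and $0\le j\le2$.
\item Let controls $\xi_n$ converge uniformly to $\xi$, and suppose that
$\Phi^\xi_{t,s}(x)$ is defined. Then $\Phi^{\xi_n}_{t,s}(x)$ is defined for large
$n$ and converges to $\Phi^\xi_{t,s}(x)$. In charts,
$T_x\Phi^{\xi_n}_{t,s}\to T_x\Phi^\xi_{t,s}$ in the operator norm.
\end{enumerate}
\end{lemma}

\begin{proof}
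a) The map $(X,x,v_1,\dots,v_j)\mapsto D^j\zeta(X)(x)(v_1,\dots,v_j)$ is
continuous, so it is bounded near $(0,x_0,0,\dots,0)$. Since it is linear in $X$
and in each $v_i$, the estimate follows by scaling.

b) Divide the trajectory of $\xi$ into finitely many arcs, each contained in a
ball as in a). On these balls, $\zeta(\xi_n(\tau))$ converges to
$\zeta(\xi(\tau))$ together with its first two derivatives, uniformly in space
and time. Gronwall's inequality, applied to the differential equation and to its
variational equation, gives the assertion.
\end{proof}

\end{document}
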